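\documentclass[11pt,letterpaper]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\mt}[1]{\mathcal{#1}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\statement}[1]{\par\medskip\noindent\textbf{Statement of #1.}\ }

\title{On the Hasse Automaton: a Short Proof that Width Equals Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The co-lexicographic order on words induces a partial order on the states of a deterministic finite automaton (DFA). The least width of this order, over all DFAs accepting a regular language, is the width of the language. Cotumaccio, D'Agostino, Policriti, and Prezza proved that it equals the \emph{entanglement} of the minimum DFA, that is, the largest number of states that one monotone sequence of words can visit infinitely often. They also proved that a canonical DFA, the \emph{Hasse automaton}, attains it. Their proof rests on minimum-size decompositions of the set of prefixes of the language into entangled convex sets.

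In this paper we give a short, self-contained proof that uses no decomposition. We define the states of the Hasse automaton directly, obtain their finiteness from one monotone subsequence, and bound the width by one extremal choice. Finally, we check in two paragraphs that the automaton so obtained is exactly the original one.
\end{abstract}

\section{Introduction}

Data that can be sorted can usually be searched quickly. For automata this principle takes the following form: compare two states by comparing, from right to left, the words that reach them. If all states turn out to be comparable, one is in the setting of Wheeler automata \cite{GMS}, which can be indexed much as strings are. In general the order is only partial, and its \emph{width} governs the cost of storing and searching the automaton \cite{CP}.

Splitting states may lower the width, so the minimum DFA $\mt A$ of a language $\mt L$ need not be the easiest one to sort. One obstruction, however, survives every splitting. If a monotone sequence of words visits each of $k$ states of $\mt A$ infinitely often, then every DFA for $\mt L$ has $k$ pairwise incomparable states. The largest such $k$ is the \emph{entanglement} $\ent(\mt A)$. The main theorem of Cotumaccio, D'Agostino, Policriti, and Prezza \cite[Theorem 3]{CDPP} says that there is no other obstruction, and that a canonical DFA $\mt H_{\mt L}$ meets the bound:
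\[
\wid(\mt L)=\wid(\mt H_{\mt L})=\ent(\mt A)=\ent(\mt L).
\]

In this paper we give a simpler proof of this theorem. Most of the work in \cite{CDPP} goes into building a global decomposition of the prefixes of $\mt L$, defining $\mt H_{\mt L}$ from it, and then showing that the choice of decomposition was irrelevant. We start instead from a condition on pairs of words that involves no choice. Three things must then be checked: finite index, right-invariance, and the bound on the width. Each has a short direct proof (Section~\ref{sec:main} and Appendix~\ref{app:main}).

Finally, in Section~\ref{sec:dec} we show that the two definitions give the same automaton, so the theorem is recovered exactly as it was stated. No result of \cite{CDPP} is assumed at any point.

\section{Notation on words, automata, and orders}

Fix a finite, totally ordered alphabet $\Sigma$. The \emph{co-lexicographic} order $\preceq$ on $\Sigma^*$ compares the reversals of two words lexicographically.

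A DFA $\mt B=(Q,s,\delta,F)$ may have a partial transition function. As in \cite{CDPP}, each state is required to lie on a path from $s$ to a final state. Thus $\delta(s,\alpha)$ is defined exactly when $\alpha$ belongs to $P=\mathrm{Pref}(\mt L(\mt B))$, the set of prefixes of accepted words. For $q\in Q$ and $X\subseteq P$ we put
\[
I_q=\{\alpha\in P:\delta(s,\alpha)=q\},\qquad S(X)=\{\delta(s,\alpha):\alpha\in X\}.
\]

Intervals are always taken in $(P,\preceq)$. We write $[\alpha,\beta]$ for the set of words of $P$ lying between $\alpha$ and $\beta$, endpoints included, whichever of the two is smaller. A set $C\subseteq P$ is \emph{convex} if $[\alpha,\beta]\subseteq C$ for all $\alpha,\beta\in C$. Two convex sets that meet have a convex union. We write $X\prec Y$ if every word of $X$ is smaller than every word of $Y$. A sequence is \emph{monotone} if it is non-decreasing or non-increasing.

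Appending a letter $a$ preserves and reflects $\preceq$, and a word lying between two words that end in $a$ also ends in $a$. Since $P$ is closed under prefixes, for $\alpha a,\beta a\in P$ we get
\begin{equation}\label{eq:shift}
[\alpha a,\beta a]=\{\gamma a:\gamma\in[\alpha,\beta]\}\cap P .
\end{equation}

If $\mt A$ and $\mt B$ accept the same language, we say that $\mt B$ \emph{refines} $\mt A$ when any two words reaching the same state of $\mt B$ reach the same state of $\mt A$. We use two textbook facts. The first, from the Myhill--Nerode theorem, is that every DFA refines the minimum DFA of its language. The second is that every infinite sequence in a total order has an infinite monotone subsequence.

\section{Previous results}

Wheeler automata are due to Gagie, Manzini, and Sir\'en \cite{GMS}, and their partially ordered generalization to Cotumaccio and Prezza \cite{CP}. Alanko et al.\ \cite[Lemma 3.1]{ADPP} showed that a regular language is Wheeler if and only if every monotone sequence of its prefixes is eventually constant modulo the Myhill--Nerode equivalence. This is the width-one case of the theorem, and our use of a monotone sequence to prove finite index is in its spirit.

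The general theorem appears in \cite{CDPP} and in its journal version \cite{JACM}. Becker et al.\ \cite{BCK} build on it to compute the width of a language. We know of no proof by another route. The proof in \cite{CDPP} has three stages.
\begin{enumerate}
\item The set $P$ is partitioned into finitely many entangled convex sets. This takes a diagonal argument, a splitting procedure run over all permutations of the states, and a double induction (Lemma 7 and Theorem 7 there).
\item An equivalence on $P$ is read off a partition of minimum size. It is then shown to admit a description by coverings, through an uncrossing induction and a three-case analysis (Lemmas 8--10 and Lemma 4 there).
\item Right-invariance is deduced from the coverings, and the bound on the width from the partition.
\end{enumerate}

We take the description by coverings, which is the outcome of the second stage, as our \emph{definition}. Several ingredients are thus due to \cite{CDPP}: that description, the lower bound (our Lemma~\ref{lem:lower}), the argument for right-invariance (our Lemma~\ref{lem:right}), the use of a point common to pairwise intersecting intervals, and the merging of neighbours in a partition. Our Lemma~\ref{lem:basic}(2) is a variant of their Lemma 8.

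What is new is that finite index and the bound on the width follow directly from the coverings (Lemmas~\ref{lem:finite} and~\ref{lem:width}), so that the first two stages can be dropped. The short proofs of Lemmas~\ref{lem:exists} and~\ref{lem:same}, which recover those stages in order to compare the definitions, are also new to our knowledge.

\section{The width of a regular language: a direct construction}\label{sec:main}

We begin with the two measures to be compared, both taken from \cite{CDPP}.

\begin{definition}
Order the states of a DFA $\mt B$ by letting $q$ precede $q'$ when $I_q\prec I_{q'}$. The \emph{width} $\wid(\mt B)$ is the largest number of pairwise incomparable states. For a regular language $\mt L$, $\wid(\mt L)$ is the least width of a DFA accepting $\mt L$.
\end{definition}

\begin{definition}
Let $\mt B$ be a DFA.
\begin{enumerate}
\item A set of states is \emph{entangled} if some infinite monotone sequence in $P$, called a \emph{witness}, visits each of these states infinitely often. The largest size of an entangled set of states is $\ent(\mt B)$. The least value of $\ent(\mt B)$ over the DFAs accepting $\mt L$ is $\ent(\mt L)$.
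\item A set $X\subseteq P$ is \emph{entangled} if $S(X)$ has a witness whose terms all lie in $X$.\footnote{This is Definition 9 of \cite{CDPP}, the one used in the proofs there. The briefer Definition 4 of that paper leaves it implicit that the witness lies in $X$.} An \emph{e.c.\ set} is an entangled convex subset of $P$.
\end{enumerate}
\end{definition}

Singletons are e.c.\ sets, and $|S(C)|\le\ent(\mt B)$ for every e.c.\ set $C$. A convex set that contains an e.c.\ set and reaches no further states is again an e.c.\ set, with the same witness. We need two more observations.

\begin{lemma}\label{lem:basic}
Let $X\subseteq P$ be non-empty.
\begin{enumerate}
\item If, for each $\alpha\in X$, every state of $S(X)$ is reached by a word $\beta\in X$ with $\beta\succeq\alpha$, then $X$ is entangled. The same holds with $\preceq$ in place of $\succeq$.
\item If $X$ is entangled and is covered by finitely many convex sets, then one of them, $C$, meets $X$ and satisfies $S(X)\subseteq S(C)$.
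\end{enumerate}
\end{lemma}

The easy half of the theorem is that entanglement bounds the width from below, however the states are split.

\begin{lemma}\label{lem:lower}
If $\mt B$ refines $\mt A$, then $\ent(\mt A)\le\ent(\mt B)\le\wid(\mt B)$.
\end{lemma}

For the other half we must split the states of a DFA $\mt B$ until only entangled states remain incomparable. Two words of $I_q$ will stay together when one can pass from the first to the second through e.c.\ sets in which $q$ occurs.

\begin{definition}\label{def:sim}
For $\alpha,\beta\in P$, let $\alpha\sim\beta$ if $\alpha$ and $\beta$ reach the same state $q$ and $[\alpha,\beta]$ is covered by finitely many e.c.\ sets, each of which meets $I_q$. We call such a family a \emph{cover for} $\alpha\sim\beta$.
\end{definition}

This is an equivalence relation: singletons give reflexivity, symmetry is clear, and $[\alpha,\gamma]\subseteq[\alpha,\beta]\cup[\beta,\gamma]$ gives transitivity.

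\begin{lemma}\label{lem:finite}
The equivalence $\sim$ has finitely many classes.
\end{lemma}

\begin{lemma}\label{lem:right}
If $\alpha\sim\beta$, $a\in\Sigma$, and $\alpha a\in P$, then $\beta a\in P$ and $\alpha a\sim\beta a$.
\end{lemma}

By these two lemmas the classes are the states of a DFA $\mt B'$. Its initial state is the class of the empty word. For each $\alpha a\in P$ it has an $a$-transition from the class of $\alpha$ to the class of $\alpha a$. Its final states are the classes contained in $\mt L(\mt B)$. The words reaching a class are exactly its members. Since equivalent words reach the same state of $\mt B$, the DFA $\mt B'$ accepts $\mt L(\mt B)$ and refines $\mt B$.

To bound the width of $\mt B'$, we observe that pairwise incomparable classes all straddle a common word. An e.c.\ set around that word with as many states as possible must then meet $I_q$ for the state $q$ of each of these classes.

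\begin{lemma}\label{lem:width}
For every DFA $\mt B$ we have $\wid(\mt B')\le\ent(\mt B)$.
\end{lemma}

\begin{definition}
The \emph{Hasse automaton} $\mt H_{\mt L}$ of a regular language $\mt L$ is $\mt A'$, where $\mt A$ is the minimum DFA of $\mt L$.
\end{definition}

We can now state the main theorem, together with its version for arbitrary DFAs \cite[Theorems 2 and 3]{CDPP}.

\begin{theorem}\label{thm:main}
Every DFA $\mt B$ satisfies $\ent(\mt B)=\ent(\mt B')=\wid(\mt B')$. If $\mt A$ is the minimum DFA of a regular language $\mt L$, then
\[
\wid(\mt L)=\wid(\mt H_{\mt L})=\ent(\mt A)=\ent(\mt L).
\]
\end{theorem}

\begin{example}
Let $\mt L=(a+e)c^*+(b+f)c^*d$, with the alphabetical order. Besides its initial state, the minimum DFA has three states, with $I_1=(a+e)c^*$, $I_2=(b+f)c^*$, and $I_3=(b+f)c^*d$. The non-empty prefixes are ordered as follows:
\[
\underbrace{a\prec b\prec ac\prec bc\prec\cdots\prec ec^2\prec fc^2\prec ec\prec fc}_{\text{an e.c.\ set with states }1,\,2}\ \prec\ I_3\ \prec\ e\ \prec\ f .
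\]
The states $1,2,3$ are pairwise incomparable, so the minimum DFA has width $3$. As $I_3$ is convex, state $3$ is entangled with no other state, and the entanglement is $2$. The equivalence $\sim$ separates $e$ from the rest of $I_1$ and $f$ from the rest of $I_2$, and makes no other split. The resulting automaton has width $2$.
\end{example}

\section{On entangled convex decompositions}\label{sec:dec}

It remains to compare our automaton with that of \cite{CDPP}. Nothing in Section~\ref{sec:main} depends on this comparison.

An \emph{e.c.\ decomposition} of $\mt B$ is a partition of $P$ into finitely many e.c.\ sets. Given one of minimum size, $\mt V$, the equivalence used in \cite[Definition 5]{CDPP} is the following: $\alpha\sim_{\mt V}\beta$ if $\alpha$ and $\beta$ reach the same state $q$ and every $V\in\mt V$ lying strictly between them meets $I_q$. The automaton $\mt B'$ of \cite{CDPP} is the quotient by $\sim_{\mt V}$. We show that this definition makes sense and agrees with ours.

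\begin{lemma}\label{lem:exists}
Every DFA has an e.c.\ decomposition.
\end{lemma}

\begin{lemma}\label{lem:same}
If $\mt V$ is an e.c.\ decomposition of minimum size, then $\sim_{\mt V}$ and $\sim$ coincide.
\end{lemma}

Hence $\mt B'$ and $\mt H_{\mt L}$ are the very automata constructed in \cite{CDPP}, whichever $\mt V$ is chosen there.

\section{Conclusions}

The equality between width and entanglement can be proved locally. To bound the number of classes it is enough to look along one monotone sequence, and to bound the width it is enough to look around one word. The co-lexicographic order enters only through~\eqref{eq:shift}, in the proof of right-invariance. The other arguments about $\sim$ hold for any total order coloured with finitely many colours.

Our proof of finiteness is by contradiction and gives no bound on the number of states of $\mt H_{\mt L}$. For Wheeler languages, the minimum Wheeler DFA can be built in time nearly linear in its size \cite{BCPP}. It is natural to ask whether Definition~\ref{def:sim} leads to a comparable algorithm for the Hasse automaton.

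\appendix

\section{Proofs of Section~\ref{sec:main}}\label{app:main}

\statement{Lemma~\ref{lem:basic}}
Let $X\subseteq P$ be non-empty. (1) If, for each $\alpha\in X$, every state of $S(X)$ is reached by a word $\beta\in X$ with $\beta\succeq\alpha$, then $X$ is entangled, and likewise with $\preceq$. (2) If $X$ is entangled and is covered by finitely many convex sets, then one of them, $C$, meets $X$ and satisfies $S(X)\subseteq S(C)$.

\begin{proof}
(1) Run cyclically through $S(X)$. At each step choose a word of $X$ that reaches the next state and is no smaller (respectively, no larger) than the previous word.

(2) One of the sets, $C$, contains infinitely many terms of a witness lying in $X$. As $C$ is convex and the witness is monotone, $C$ contains all its terms from some index on. These terms reach every state of $S(X)$. \qed
\end{proof}

\statement{Lemma~\ref{lem:lower}}
If $\mt B$ refines $\mt A$, then $\ent(\mt A)\le\ent(\mt B)\le\wid(\mt B)$.

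\begin{proof}
Take a witness for distinct states $q_1,\dots,q_k$ of $\mt A$. Among its terms reaching $q_i$, infinitely many reach one and the same state $u_i$ of $\mt B$. The $u_i$ are distinct because $\mt B$ refines $\mt A$, so $\ent(\mt A)\le\ent(\mt B)$.

If a monotone sequence visits two distinct states $u,v$ of $\mt B$ infinitely often, then some word of $I_v$ lies between two words of $I_u$, so $u$ and $v$ are incomparable. Hence $\ent(\mt B)\le\wid(\mt B)$. \qed
\end{proof}

\statement{Lemma~\ref{lem:finite}}
The equivalence $\sim$ has finitely many classes.

\begin{proof}
Otherwise there are infinitely many pairwise inequivalent words reaching the same state, and we can extract from them a monotone sequence $(\alpha_n)$. Assume that it increases, the other case being symmetric. The sets $T_n=\bigcup_{m\ge n}[\alpha_n,\alpha_m]$ are convex and decrease with $n$. Since $Q$ is finite, we can fix $n$ with $S(T_m)=S(T_n)$ for all $m\ge n$.

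Each $\alpha\in T_n$ satisfies $\alpha\preceq\alpha_m$ for some $m\ge n$. The words of $T_m\subseteq T_n$ are then all $\succeq\alpha$, and they reach every state of $S(T_n)$. By Lemma~\ref{lem:basic}(1), $T_n$ is an e.c.\ set. It contains $[\alpha_n,\alpha_{n+1}]$, so $\alpha_n\sim\alpha_{n+1}$, a contradiction. \qed
\end{proof}

\statement{Lemma~\ref{lem:right}}
If $\alpha\sim\beta$, $a\in\Sigma$, and $\alpha a\in P$, then $\beta a\in P$ and $\alpha a\sim\beta a$.

\begin{proof}
Let $q$ be the state reached by $\alpha$ and $\beta$. Then $\alpha a$ and $\beta a$ both reach $q'=\delta(q,a)$. For each $C$ in a cover for $\alpha\sim\beta$, put $C_a=\{\gamma a:\gamma\in C\}\cap P$. These sets meet $I_{q'}$, and by~\eqref{eq:shift} they are convex and cover $[\alpha a,\beta a]$.

Whether $\gamma a\in P$, and which state it reaches, depends only on the state reached by $\gamma$. So appending $a$ to the terms of a witness in $C$, and discarding the words that fall outside $P$, gives a witness for $S(C_a)$ in $C_a$. Thus the sets $C_a$ form a cover for $\alpha a\sim\beta a$. \qed
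\end{proof}

\statement{Lemma~\ref{lem:width}}
For every DFA $\mt B$ we have $\wid(\mt B')\le\ent(\mt B)$.

\begin{proof}
Let $K_1,\dots,K_k$ be pairwise incomparable classes, with $K_i\subseteq I_{q_i}$. For each pair $(i,j)$, including $i=j$, the relation $K_j\prec K_i$ fails, so we can choose a word of $K_i$ and a word of $K_j$ with the first no larger than the second. Let $\alpha_i$ and $\beta_i$ be the least and the greatest of the words chosen in $K_i$. Then $\alpha_i\preceq\beta_j$ for all $i,j$. In particular $\gamma=\max_i\alpha_i$ lies in every $[\alpha_i,\beta_i]$.

The states $q_i$ are distinct. Indeed, if $q_i=q_j$ and $\alpha_i\preceq\alpha_j$, then $[\alpha_i,\alpha_j]\subseteq[\alpha_i,\beta_i]$. A cover for $\alpha_i\sim\beta_i$ then shows that $\alpha_i\sim\alpha_j$, whence $i=j$.

Among the e.c.\ sets containing $\gamma$, such as $\{\gamma\}$, choose $M$ with $|S(M)|$ as large as possible. Suppose that $q_i\notin S(M)$ for some $i$. Then the convex set $M$ contains $\gamma$ but neither $\alpha_i$ nor $\beta_i$, so $M\subseteq[\alpha_i,\beta_i]$. By Lemma~\ref{lem:basic}(2), some $C$ in a cover for $\alpha_i\sim\beta_i$ meets $M$ and satisfies $S(M)\subseteq S(C)$. So $M\cup C$ is convex and has the same states as $C$, and is therefore an e.c.\ set. It contains $\gamma$, and it reaches $q_i$ as well as all of $S(M)$, against the choice of $M$.

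Hence $q_1,\dots,q_k\in S(M)$, and $k\le|S(M)|\le\ent(\mt B)$. \qed
\end{proof}

\statement{Theorem~\ref{thm:main}}
Every DFA $\mt B$ satisfies $\ent(\mt B)=\ent(\mt B')=\wid(\mt B')$. If $\mt A$ is the minimum DFA of a regular language $\mt L$, then $\wid(\mt L)=\wid(\mt H_{\mt L})=\ent(\mt A)=\ent(\mt L)$.

\begin{proof}
Since $\mt B'$ refines $\mt B$, Lemmas~\ref{lem:lower} and~\ref{lem:width} give $\ent(\mt B)\le\ent(\mt B')\le\wid(\mt B')\le\ent(\mt B)$. Since every DFA for $\mt L$ refines $\mt A$, the same two lemmas give
\[
\ent(\mt A)=\ent(\mt L)\le\wid(\mt L)\le\wid(\mt H_{\mt L})\le\ent(\mt A).
\]
Equality therefore holds throughout both chains. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:dec}}

\statement{Lemma~\ref{lem:exists}}
Every DFA has an e.c.\ decomposition.

\begin{proof}
Call a convex set \emph{good} if it is a disjoint union of finitely many (possibly zero) e.c.\ sets, and \emph{bad} otherwise. Suppose that $P$ is bad, and choose a bad set $C$ with $|S(C)|$ least. Every bad subset of $C$ then reaches all of $S(C)$. Let $G$ be the union of the good initial segments of $C$. Suppose that $G$ is bad. Each $\alpha\in G$ lies in a good initial segment $G_0$, and $G\setminus G_0$ must be bad, so all of $S(C)$ is reached in $G$ above $\alpha$. By Lemma~\ref{lem:basic}(1), $G$ is entangled, hence good after all. So $G$ is good and $R=C\setminus G$ is bad. For each $\alpha\in R$ the set $R_\alpha=\{\beta\in R:\beta\prec\alpha\}$ is bad, since otherwise $G\cup R_\alpha\cup\{\alpha\}$ would be a good initial segment containing $\alpha$. Thus all of $S(C)$ is reached in $R$ below $\alpha$. By Lemma~\ref{lem:basic}(1), $R$ is entangled, hence good, a contradiction. \qed
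\end{proof}

\statement{Lemma~\ref{lem:same}}
If $\mt V$ is an e.c.\ decomposition of minimum size, then $\sim_{\mt V}$ and $\sim$ coincide.

\begin{proof}
Let $\alpha,\beta\in I_q$. If $\alpha\sim_{\mt V}\beta$, the members of $\mt V$ that meet $[\alpha,\beta]$ form a cover for $\alpha\sim\beta$, since each of them contains $\alpha$ or $\beta$ or lies strictly between the two. Conversely, let $\alpha\sim\beta$, and let $V\in\mt V$ lie strictly between $\alpha$ and $\beta$. Applying Lemma~\ref{lem:basic}(2) twice, we find a set $C$ in a cover for $\alpha\sim\beta$ that meets $V$, and then a set $W\in\mt V$ that meets $C$, with
\[
S(V)\subseteq S(C)\subseteq S(W).
\]
Every member of $\mt V$ strictly between $V$ and $W$ is contained in the convex set $C$. Hence the union of $V$, $W$, and these members is convex and has the same states as $W$, so it is an e.c.\ set. The minimality of $\mt V$ forces $V=W$. Therefore $q\in S(C)\subseteq S(V)$, and $\alpha\sim_{\mt V}\beta$. \qed
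\end{proof}

\end{document}
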